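\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Rel}{\mathcal{R}}
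\newcommand{\ADJ}{\mathcal{A}\mathrm{dj}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\flux}{\mathrm{flux}}
\newcommand{\df}{\mathrm{def}}

\title{Existence and classification of adjustments\\ on crossed modules of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludewig and Waldorf proved that a central crossed module of Lie algebras has an infinitesimal adjustment exactly when its Kassel-Loday class is a Chern-Weil class. We prove the corresponding existence and classification theorem for crossed modules of Lie groups, with no assumption on connectedness, compactness or dimension, and with the group of components allowed to act non-centrally. It uses a refinement of the Kassel-Loday class that is read off from generators and relations. The unrefined criterion fails already over $\mathrm{GL}_2^+(\R)$, and we determine the connected linear groups over which it holds. We also decide which finite-dimensional crossed modules have an adjustment in the wider sense of Rist, Saemann and Wolf. The answer is an inequality, and it is not invariant under weak equivalence.
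\end{abstract}

\tableofcontents

\section{Introduction}

Outside of the fake-flat regime, a crossed module of Lie groups does not determine a notion of connection by itself. One has to choose an adjustment \cite{RSW}; see \cite{Wa} for the resulting theory of non-abelian gerbes. It is therefore a basic problem to decide which crossed modules have adjustments, and how many. Ludewig and Waldorf \cite{LW} solved the infinitesimal version of this problem. The present article treats the crossed modules of Lie groups themselves.

Let $\Gamma=(H\stackrel{t}{\to}G\stackrel{\alpha}{\to}\Aut(H))$ be a smoothly separable crossed module of locally convex Lie groups, and let $\fG$ be its crossed module of Lie algebras. We put $F:=G/t(H)$ and $A:=\ker(t)$, with Lie algebras $\ff$ and $\fa$, and we say that $\Gamma$ lies \emph{over} $F$. Adjustments are maps $G\times\fg\to\fh$, and two definitions are in use. The one of \cite{RSW} has two axioms; we call these adjustments \emph{general}. The one of \cite{LW} applies to central crossed modules and adds a third axiom. Such an adjustment exists if and only if there is one that is \emph{adapted} to a given splitting of $\fG$, and we extend the notion of adaptedness to the non-central case (Definition~\ref{def-adj}).

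By the main theorem of \cite{LW}, a central $\fG$ has an infinitesimal adjustment if and only if its Kassel-Loday class \cite{KL} satisfies
\begin{equation}\label{criterion}
\KL(\fG)\in\mathrm{im}\big(\cw:\Sym^2(\ff,\fa)^{\ad}\to H^3(\ff,\fa)\big).
\end{equation}
The same criterion is obtained there for $\Gamma$ when $H$ is connected and $G$ is locally exponential, connected and simply connected. This forces $F$ to be connected and simply connected.

We replace these hypotheses, and centrality, by the condition that the identity component $G_0$ acts trivially on $A$. Then we call $\Gamma$ \emph{locally central}; without this property there are no adjustments of any kind. We choose a \emph{presentation} $P$ of $F$, for instance generators and relations for $\pi_0(F)$ together with loops generating $\pi_1(F)$. From $P$ and the Lie algebra cochains of $\ff$ we build a complex with cohomology $H^*_P(F,\fa)$, as well as a class and a homomorphism
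\[
\KL_P(\Gamma)\in H^3_P(F,\fa),\qquad \cw_P:\Sym^2(\ff,\fa)^F\to H^3_P(F,\fa).
\]
Our main result is the following.

\begin{theorem}\label{main-1}
Let $\Gamma$ be a locally central crossed module over $F$, with a splitting $u$, and let $P$ be any presentation of $F$.
\begin{enumerate}
\item $\Gamma$ has an adjustment adapted to $u$ if and only if $\KL_P(\Gamma)$ lies in the image of $\cw_P$. For central $\Gamma$, this is also equivalent to the existence of an adjustment in the sense of \cite{LW}.
\item Every adapted adjustment has an adjusted Kassel-Loday class $B\in\Sym^2(\ff,\fa)^F$, and $[\cw_P(B)]=\KL_P(\Gamma)$. For each solution $B$ of this equation, the isomorphism classes of adapted adjustments with class $B$ form a non-empty affine space over $H^2_P(F,\fa)$. All automorphism groups are $H^1_P(F,\fa)$.
\item The class $\KL_P(\Gamma)$ and the groupoid of adapted adjustments are invariant under weak equivalences.
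\end{enumerate}
\end{theorem}

This combines Lemma~\ref{lem-reduced}, Proposition~\ref{prop-invariance} and Theorem~\ref{thm-classification}. If $F$ is connected and simply connected, one may take $P$ empty, and the statement becomes the classification of \cite{LW}. If $\ff$ and $\fa$ are finite-dimensional and $\pi_0(F)$ is finitely presented, one may take $P$ finite, and the criterion is a finite system of linear equations.

Our second result measures the difference between Theorem~\ref{main-1} and \eqref{criterion} for connected $F$. It involves the space $T(\ff,\R)$ of bilinear forms satisfying \eqref{T} below, and a \emph{flux} map that integrates such forms along loops.

\begin{theorem}\label{main-2}
Let $F$ be connected.
\begin{enumerate}
\item Let $\Gamma$ be a central crossed module over $F$. Each adapted infinitesimal adjustment $\eta$ has a period homomorphism $\per_\eta:\pi_1(F)\to H^1(\ff,\fa)$. Differentiation is a bijection from the adapted adjustments onto the set of those $\eta$ with $\per_\eta=0$.
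\item Let $F$ be finite-dimensional with closed commutator subgroup, for example linear. Then \eqref{criterion} guarantees an adapted adjustment on every central crossed module over $F$ if and only if
\[
\flux:T(\ff,\R)\to\Hom\big(\pi_1(F),H^1(\ff,\R)\big)
\]
is surjective. For reductive $\ff$, this holds if and only if $\ff$ is semisimple or $\pi_1([F,F])$ is finite.
\end{enumerate}
\end{theorem}

The two parts are Theorems~\ref{thm-periods} and \ref{thm-range}. By the first part, \eqref{criterion} is the correct criterion over every connected group with perfect Lie algebra, such as the identity component of the diffeomorphism group of a closed manifold. By the second, it is not correct over $\mathrm{GL}_2^+(\R)$, or over $\mathrm{U}(m,n)$ with $m,n\geq1$.

General adjustments behave differently. To describe them we use an extension $\widehat F$ of $F$ by $\Lin(\ff,\fa)$ that is associated to $\Gamma$.

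\begin{theorem}\label{main-3}
Let $\Gamma$ be a crossed module over a finite-dimensional Lie group $F$.
\begin{enumerate}
\item $\Gamma$ is weakly equivalent to a crossed module with a general adjustment if and only if it is locally central.
\item Let $\Gamma$ be finite-dimensional and locally central. There is a weak equivalence invariant $\df(\Gamma)\in\{0,1,\dots,\infty\}$, which vanishes exactly when $\KL_P(\Gamma)\in\mathrm{im}(\cw_P)$, such that $\Gamma$ has a general adjustment if and only if
\[
\df(\Gamma)\leq\dim t(H).
\]
The invariant is finite if and only if some finite-dimensional crossed module weakly equivalent to $\Gamma$ has a general adjustment.
\item Suppose in addition that $\pi_0(F)$ is finite. Let $K\subset F_0$ be a maximal compact subgroup, $\fs\subset\ff$ a $K$-invariant Levi subalgebra, and $L$ the connected subgroup with Lie algebra $\fk+\fs$. Then $\df(\Gamma)<\infty$ if and only if $\widehat F$ splits over $L$. This always holds if $F_0$ is solvable or simply connected.
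\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec-general}; we do not know whether the first part holds for infinite-dimensional $F$. Section~\ref{sec-examples} contains a crossed module with $\KL(\fG)=0$ and $\df(\Gamma)=\infty$, and two weakly equivalent crossed modules of which only one has a general adjustment.

The closest earlier results on the group level, besides \cite{LW}, are the following. Tellez-Dominguez \cite{TD} identified adapted adjustments on central crossed modules with connective structures on multiplicative gerbes, and obtained existence and uniqueness for compact $F$. For finite-dimensional $F$, an abstract obstruction in the group cohomology $H^2(F,\Lin(\ff,\fa))$ is implicit in his sheaf-theoretic description. Our extension $\widehat F$ plays the role of that obstruction, and we use it only as a tool. Kim \cite[App.~B]{Kim} showed, for compact $F$ and without centrality, that a crossed module has a general adjustment if and only if its connected part has one. On the infinitesimal level we follow \cite{LW}, and the method of periods and flux is taken from Neeb's work on abelian extensions \cite{Ne}.

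\section{Adjustments}

We reformulate adjustments in terms of an extension of $F$, and show that infinitesimal adjustments define a parallel transport in this extension.

\subsection{General, adapted and reduced adjustments}

Lie groups are modelled on Hausdorff locally convex spaces, and multilinear maps are continuous. As in \cite{LW}, crossed modules are always smoothly separable: $A$ and $t(H)$ are Lie subgroups, and $t:H\to t(H)$ and $p:G\to F$ are smooth principal bundles. In order to have integrals, we take $\fa$ to be sequentially complete throughout. A map $N\to\Lin(U,U')$ is called smooth if $N\times U\to U'$ is smooth.

We keep the symbols $t$, $p$ and $\alpha_g$ for the differentials, and write $X\cdot y$ for the action of $\fg$ on $\fh$. We fix a \emph{splitting}, i.e., a linear map $u:\fg\to\fh$ with $tut=t$ and $utu=u$. Then $j:=\id-ut$ projects $\fh$ onto $\fa$.

For $h\in H$, let $c(h)\in\Lin(\fg,\fh)$ be the differential of $g\mapsto h\alpha_g(h^{-1})$ at $g=1$. Equivalently, $\Ad_hX=X+c(h)X$ in $\fh\rtimes\fg$. The crossed module axioms give
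\begin{equation}\label{c1}
\begin{aligned}
tc(h)&=\Ad_{t(h)}-\id, & c(hh')&=c(h)\Ad_{t(h')}+c(h'),\\
c(h)t&=\alpha_{t(h)}-\id, & c(\alpha_gh)\Ad_g&=\alpha_gc(h),
\end{aligned}
\end{equation}
and since $\Ad_h$ preserves brackets,
\begin{equation}\label{c2}
c(h)[X,Y]=X\cdot c(h)Y-Y\cdot c(h)X+[c(h)X,c(h)Y].
\end{equation}

\begin{definition}\label{def-adj}
A \emph{general adjustment} \cite{RSW} is a smooth map $\kappa:G\to\Lin(\fg,\fh)$ with
\[
\kappa(g_1g_2)=\alpha_{g_1}\kappa(g_2)+\kappa(g_1)\big(\Ad_{g_2}-t\kappa(g_2)\big),\qquad\kappa(t(h))=c(h).
\]
It is \emph{normalized} if $\kappa(g)t=\alpha_g-\id$. It is an \emph{adapted adjustment} if
\[
\kappa(g)tu=(\alpha_g-\id)u\qquad\text{and}\qquad t\kappa(g)=tu(\Ad_g-\id).
\]
\end{definition}

For central $\Gamma$, the normalized adjustments are the adjustments of \cite[Def.~2.1]{LW}. In that case the first adaptedness condition is equivalent to being normalized, because $\fh=\fa\oplus u\fg$. So our adapted adjustments are then exactly those of \cite{LW}, for the section determined by $u$.

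If a general adjustment exists, then $c(a)=\kappa(1)=c(1)=0$ for all $a\in A$. The maps $g\mapsto\alpha_g(a)$ are then locally constant, so $\Gamma$ is locally central; compare \cite[Rem.~2.2]{LW}. \emph{From now on, $\Gamma$ is locally central.} Thus $F$ acts on $\fa$ through $\pi_0(F)$, and $\fG$ is central.

An \emph{$F$-module} is a locally convex space $D$ with a smooth linear action $R$ of $F$, and hence of $G$. If $a$ is a $D$-valued multilinear map on $\fg$, $\fh$ or $\ff$, we set $g^*a:=R_g^{-1}\circ a\circ(g\times\dots\times g)$, where $g$ acts on the arguments by $\Ad$ or $\alpha$. This is a right action. A \emph{crossed homomorphism} is a map $k$ with $k(g_1g_2)=g_2^*k(g_1)+k(g_2)$, for example $\partial a(g):=g^*a-a$.

\begin{definition}
Let $D$ be an $F$-module containing $\fa$ as a submodule. A \emph{reduced adjustment with values in $D$} is a smooth crossed homomorphism $k:G\to\Lin(\fg,D)$ with
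\begin{equation}\label{reduced}
k(g)t=g^*j-j\qquad\text{and}\qquad k(t(h))=jc(h).
\end{equation}
\end{definition}

For central $\Gamma$ and $D=\fa$ these are the strong adjustments of \cite{TD}. The representation in the next lemma is the one in which the 3-form curvature transforms; see \cite[\S2.1]{Kim}.

\begin{lemma}\label{lem-reduced}
General adjustments correspond bijectively to pairs $(R,k)$, where $R$ is an $F$-module structure on $\fh$ extending the one on $\fa$, and $k$ is a reduced adjustment with values in $(\fh,R)$. Adapted adjustments correspond bijectively to reduced adjustments with values in $\fa$. A central $\Gamma$ has a normalized adjustment if and only if it has an adapted one.
\end{lemma}

\begin{proof}
Given $\kappa$, put $R_g:=\alpha_g-\kappa(g)t$. The first axiom reads
\[
\kappa(g_1g_2)=R_{g_1}\kappa(g_2)+\kappa(g_1)\Ad_{g_2}.
\]
Precomposing with $t$ gives $R_{g_1g_2}=R_{g_1}R_{g_2}$, and \eqref{c1} gives $R_{t(h)}=\id$. So $R$ is a module structure as claimed.

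Now fix such an $R$. A map $\kappa$ is a general adjustment inducing $R$ if and only if $k'(g):=R_g^{-1}\kappa(g)$ is a smooth crossed homomorphism with $k'(g)t=R_g^{-1}\alpha_g-\id$ and $k'(t(h))=c(h)$. By \eqref{c1}, these conditions are equivalent to \eqref{reduced} for $k:=k'-\partial u$. This is the first bijection; explicitly,
\[
\kappa(g)=R_gk(g)+u\Ad_g-R_gu.
\]
The first adaptedness condition says $R_gu=u$, i.e., $R_g=\alpha_gj+ut$. Given this, the second one says $tk(g)=0$. Finally, $\kappa$ is normalized if and only if $R$ is trivial, and then $jk$ is a reduced adjustment with values in $\fa$.
\end{proof}

We identify adapted adjustments with $\fa$-valued reduced ones, and put $V:=\Lin(\ff,\fa)$. Let $\ADJ^u(\Gamma)$ be the groupoid of adapted adjustments in which a morphism $k\to k'$ is an element $\phi\in V$ with $k'=k+\partial(p^*\phi)$. For central $\Gamma$, this is the full subgroupoid of the groupoid in \cite[Def.~5.1]{LW} on the objects with a fixed section. The inclusion is an equivalence, since two sections differ by $t\phi$ for some $\phi:\ff\to\fh$.

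\subsection{An extension of $F$}

Consider $G\times\Lin(\fg,\fa)$ with the product $(g,k)(g',k'):=(gg',g'^*k+k')$, and its subgroup
\[
\widehat G:=\{(g,k)\mid kt=g^*j-j\}.
\]
The map $g^*j-j$ vanishes on $\fa$, so $(g,(g^*j-j)u)\in\widehat G$. Hence $\widehat G\to G$ is surjective, with kernel $p^*V$. By \eqref{c1}, $\hat t(h):=(t(h),jc(h))$ defines a homomorphism $H\to\widehat G$, and it is trivial on $A$ by local centrality. Its image is normal, because
\[
(g,k)\,\hat t(h)=\big(gt(h),\,k+(g^*j)c(h)\big)=\hat t(\alpha_gh)\,(g,k).
\]
With $\widehat F:=\widehat G/\hat t(H)$ we obtain an extension of groups
\[
0\longrightarrow V\longrightarrow\widehat F\longrightarrow F\longrightarrow1,
\]
in which $x^{-1}vx=x^*v$. Every element over $p(g)$ is of the form $[g,k]$ for a unique $k$.

A map from a manifold to $\widehat F$ is called smooth if it is locally of the form $[g,k]$ with $g$ and $k$ smooth. By smooth separability, two smooth choices of $g$ differ locally by $t(h)$ with $h$ smooth, so $k$ is then smooth for every smooth choice of $g$. A map on $\widehat F$ is called smooth if its composites with all smooth maps into $\widehat F$ are. Products and inverses of smooth maps are smooth, and local sections of $p$ give smooth local sections of $\widehat F\to F$. If $F$ and $A$ are finite-dimensional, these sections make $\widehat F$ a finite-dimensional Lie group.

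\begin{lemma}\label{lem-ell}
Let $D\supset\fa$ be an $F$-module.
\begin{enumerate}
\item Adapted adjustments $k$ correspond to smooth homomorphic sections $\sigma:F\to\widehat F$, via $\sigma(p(g))=[g,k(g)]$.
\item Reduced adjustments with values in $D$ correspond to smooth crossed homomorphisms $\ell:\widehat F\to\Lin(\ff,D)$ that restrict to the inclusion on $V$.
\item If $\pi_0(F)$ is finite, then $\Gamma$ has a reduced adjustment with values in $D$ if and only if $\Gamma^\circ:=(H\to p^{-1}(F_0))$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 restates \eqref{reduced}. In part 2, the equation $p^*\ell[g,k']=k'-k(g)$ determines each of $k$ and $\ell$ from the other. The first condition in \eqref{reduced} says that its right hand side descends to $\ff$, and the second one that it vanishes on $\hat t(H)$.

For part 3 we use the transfer. Let $\ell^\circ$ be as in part 2, defined on the preimage $\widehat F^\circ$ of $F_0$. Choose representatives $x_1,\dots,x_n$ of the right cosets of $\widehat F^\circ$. Given $x\in\widehat F$, define $i'$ by $x_ix\in\widehat F^\circ x_{i'}$. Then $\ell(x):=\frac1n\sum_ix_{i'}^*\ell^\circ(x_ixx_{i'}^{-1})$ is a smooth crossed homomorphism with $\ell(v)=v$ for $v\in V$.
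\end{proof}

\subsection{Infinitesimal adjustments and parallel transport}

Let $\delta$ be the Chevalley-Eilenberg differential, with $\delta\phi(X,Y)=-\phi([X,Y])$ in degree one. For an $\ad$-invariant symmetric form $B$, the 3-cocycle $\cw(B)$ is $B(X,[Y,Z])$. Let $T(\fg,\fa)$ be the space of bilinear forms with
\begin{equation}\label{T}
\eta([X,Y],Z)+\eta(Y,[X,Z])=\eta(X,[Y,Z]).
\end{equation}
By \cite[Lemma~4.1]{LW}, see also \cite{NW}, a form with skew-symmetric part $\eta^{\mathrm a}$ and symmetric part $\eta^{\mathrm s}$ satisfies
\begin{equation}\label{Tsplit}
\eta\in T(\fg,\fa)\iff\eta^{\mathrm s}\text{ is $\ad$-invariant and }\delta\eta^{\mathrm a}+\cw(\eta^{\mathrm s})=0.
\end{equation}

We call a bilinear form $\eta:\fg\times\fg\to\fa$ \emph{admissible} if
\[
\eta(X,ty)=j(X\cdot y)=-\eta(ty,X).
\]
The map $\eta\mapsto\eta+u([\cdot,\cdot])$ identifies the admissible elements of $T(\fg,\fa)$ with the adapted infinitesimal adjustments of \cite[Def.~2.3]{LW}, and we use this name for them.

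The form $j(X\cdot uY-Y\cdot uX-[uX,uY])$ is skew-symmetric and admissible. Two admissible forms differ by the pullback of a form on $\ff$. Hence every admissible form is uniquely $\omega-p^*B$, with $\omega$ skew-symmetric and admissible and $B$ symmetric. For such an $\omega$,
\[
\delta\omega(X,Y,ty)=j\big(X\cdot Y\cdot y-Y\cdot X\cdot y-[X,Y]\cdot y\big)=0,
\]
so $\delta\omega=p^*C$ for a 3-cocycle $C$ on $\ff$. It represents $\KL(\fG)$ \cite[\S3.1]{LW}. Moreover, expanding $\Ad_{t(h)}=\id+tc(h)$ and using \eqref{c2}, we find for every admissible $\eta$ that
\begin{equation}\label{inner}
t(h)^*\eta-\eta=-\delta(jc(h)).
\end{equation}

\emph{Paths} in a Lie group are piecewise smooth, are defined on $[0,1]$, and start at $1$. Their homotopy classes form the universal covers $\widetilde G$ of $G_0$ and $\widetilde F$ of $F_0$. For a path $\gamma$ with $Z:=\dot\gamma\gamma^{-1}$ and an $\fa$-valued multilinear form $a$ we put
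\[
I_\gamma a:=\int_0^1\gamma(\tau)^*\iota_{Z(\tau)}a\,d\tau,
\]
where $\iota$ inserts into the first argument. For alternating $a$, Cartan's formula reads $\frac{d}{d\tau}\gamma^*a=-\gamma^*(\delta\iota_Z+\iota_Z\delta)a$. Therefore
\begin{equation}\label{homotopy}
\delta I_\gamma a+I_\gamma\delta a=a-\gamma(1)^*a.
\end{equation}

\begin{lemma}\label{lem-pt}
Let $\eta$ be admissible.
\begin{enumerate}
\item For a path $\gamma$ in $F$, the element $\pt_\eta(\gamma):=[\tilde\gamma(1),I_{\tilde\gamma}\eta]\in\widehat F$ is well-defined and independent of the lift $\tilde\gamma$ of $\gamma$ to $G$.
\item If $\eta\in T(\fg,\fa)$, then $\tilde\gamma\mapsto I_{\tilde\gamma}\eta$ is a smooth crossed homomorphism on $\widetilde G$ with differential $\eta$, and $\pt_\eta$ is a homomorphism $\widetilde F\to\widehat F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $I_{\tilde\gamma}\eta(ty)=\int_0^1j(Z\cdot\alpha_{\tilde\gamma}y)\,d\tau=j\alpha_{\tilde\gamma(1)}y-jy$, so the pair lies in $\widehat G$. Any other lift is $t(h)\tilde\gamma$ for a path $h$ in $H$. Put $k_\tau:=jc(h(\tau))$. The differential of $c$ at $1$ sends $y$ to $X\mapsto-X\cdot y$. So \eqref{c1} and admissibility give $\dot k=t(h)^*\iota_{t(\dot hh^{-1})}\eta$. By \eqref{inner}, the integrand of $I_{t(h)\tilde\gamma}\eta$ is
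\[
\tilde\gamma^*\big(\dot k+\iota_Z\,t(h)^*\eta\big)=\tilde\gamma^*\big(\dot k+\iota_Z\eta-\iota_Z\delta k\big)=\tilde\gamma^*\iota_Z\eta+\tfrac{d}{d\tau}(\tilde\gamma^*k).
\]
Thus the pair is multiplied from the left by $\hat t(h(1))$.

2. For $Y\in\fg$, let $\vartheta_Y$ be the 1-form on $G$ whose value on the right-invariant vector field of $X$ is $g\mapsto\eta(X,\Ad_gY)$. Then $I_{\tilde\gamma}\eta(Y)=\int_{\tilde\gamma}\vartheta_Y$. With $Y':=\Ad_gY$, the value of $d\vartheta_Y$ on two such vector fields is
\[
\eta(X',[X,Y'])-\eta(X,[X',Y'])+\eta([X,X'],Y'),
\]
which vanishes by \eqref{T}. By the Poincar\'e lemma, radial integration in a convex chart yields local primitives, which are jointly smooth in $g$ and $Y$. So the integral is homotopy invariant and smooth on $\widetilde G$, with differential $\eta$.

The product $[\tilde\gamma_1][\tilde\gamma_2]$ is represented by $\tilde\gamma_2$ followed by $\tilde\gamma_1(\cdot)\tilde\gamma_2(1)$, and the integral along this path is $I_{\tilde\gamma_2}\eta+\tilde\gamma_2(1)^*I_{\tilde\gamma_1}\eta$. This gives a homomorphism $\widetilde G\to\widehat F$. By homotopy lifting, $\widetilde G\to\widetilde F$ is surjective and its kernel consists of classes of paths in $t(H)$. These lift the constant path, so they are sent to $1$ by part 1.
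\end{proof}

\section{The Kassel-Loday class of a crossed module of Lie groups}

In this section we define the complex, the homomorphism and the class that appear in Theorem~\ref{main-1}.

\subsection{Presentations and the Chern-Weil homomorphism}

\begin{definition}
A \emph{presentation} $P$ of $F$ consists of a free group $\Phi$, a homomorphism $\Phi\to F$, $w\mapsto\bar w$, and a set $\Rel$ of pairs $(r,\gamma)$, where $r\in\Phi$ and $\gamma$ is a path in $F$ ending at $\bar r$. We require that $\widetilde F\rtimes\Phi\to F$ is surjective, and that its kernel is normally generated by the elements $r^{-1}[\gamma]$. Here $\Phi$ acts on $\widetilde F$ by conjugation.
\end{definition}

The free group on $F$, together with all pairs $(r,\gamma)$, is a canonical presentation. For a smaller one, take generators and relators of $\pi_0(F)$, lift the generators to $F$, choose a path to each relator, and add pairs $(1,\gamma)$ for loops generating $\pi_1(F)$. Indeed, in the resulting quotient of $\widetilde F\rtimes\Phi$ the image of $\widetilde F$ is $F_0$, and the quotient by this image is $\pi_0(F)$.

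We write $\Alt^n:=\Alt^n(\ff,\fa)$ for $n\geq1$ and $\Alt^n:=0$ for $n\leq0$. Let $Z^1(\Phi,-)$ denote crossed homomorphisms; they can be prescribed freely on generators. We define
\begin{gather*}
C^n_P(F,\fa):=\Alt^n\oplus Z^1(\Phi,\Alt^{n-1})\oplus\mathrm{Map}(\Rel,\Alt^{n-2}),\\
d(a,b,m):=\big(\delta a,\;-\partial a-\delta b,\;(r,\gamma)\mapsto\delta m(r,\gamma)-b(r)+I_\gamma a\big).
\end{gather*}
The first two components of $d^2(a,b,m)$ vanish because $\delta^2=0$ and $\delta\partial=\partial\delta$. The third one is $\delta I_\gamma a+\partial a(r)+I_\gamma\delta a$, which vanishes by \eqref{homotopy}. We denote the cohomology by $H^*_P(F,\fa)$.

\begin{definition}
The \emph{Chern-Weil homomorphism} of $P$ sends $B\in\Sym^2(\ff,\fa)^F$ to
\[
\cw_P(B):=\big(\cw(B),\;0,\;(r,\gamma)\mapsto I_\gamma B\big)\in C^3_P(F,\fa).
\]
\end{definition}

This is a cocycle, since $\cw(B)$ is closed and invariant, and $\iota_Z\cw(B)=-\delta\iota_ZB$.

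\subsection{The Kassel-Loday class}

Choose a skew-symmetric admissible form $\omega$, and a homomorphism $\rho:\Phi\to\widehat F$ lifting $\Phi\to F$. The latter exists because $\Phi$ is free. The pairs $(\omega,\rho)$ form an affine space over $C^2_P(F,\fa)$: the element $(\xi,\theta)$ sends $(\omega,\rho)$ to $(\omega+p^*\xi,\rho\theta)$, where $(\rho\theta)(w)=\rho(w)\theta(w)$. As before, we write $\delta\omega=p^*C$.

\begin{lemma}
The formula $p^*e[g,k]=\omega-g^*\omega-\delta k$ defines a crossed homomorphism $e:\widehat F\to\Alt^2$. For $x\in\widehat F$, $v\in V$ and paths $\gamma$ in $F$,
\begin{equation}\label{e}
\delta e(x)=C-x^*C,\qquad e(v)=-\delta v,\qquad e(\pt_\omega(\gamma))=I_\gamma C.
\end{equation}
\end{lemma}

\begin{proof}
The right hand side of the formula is a crossed homomorphism on $\widehat G$. Its values descend to $\ff$, because
\[
(g^*\omega-\omega)(X,ty)=(g^*j-j)(X\cdot y)=k([X,ty])=-\delta k(X,ty).
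\]
It vanishes on $\hat t(H)$ by \eqref{inner}, so it is defined on $\widehat F$. The first two identities are immediate, and the third one is \eqref{homotopy}.
\end{proof}

We put $E:=e\circ\rho$. For $(r,\gamma)\in\Rel$, the elements $\pt_\omega(\gamma)$ and $\rho(r)$ both lie over $\bar r$, and we define $M(r,\gamma)\in V=\Alt^1$ by
\begin{equation}\label{M}
\pt_\omega(\gamma)=\rho(r)\,M(r,\gamma).
\end{equation}

\begin{lemma}\label{lem-z}
The cochain $z(\omega,\rho):=(C,E,M)\in C^3_P(F,\fa)$ is closed, and
\[
z(\omega+p^*\xi,\rho\theta)=z(\omega,\rho)+d(\xi,\theta).
\]
\end{lemma}

\begin{proof}
We have $\delta C=0$, and $\partial C+\delta E=0$ by \eqref{e}. Applying $e$ to \eqref{M} gives $I_\gamma C=E(r)-\delta M(r,\gamma)$. These three equations say $dz=0$. If $(\omega,\rho)$ is translated by $(\xi,\theta)$, then by the definitions $C$ changes by $\delta\xi$, $E$ changes by $-\partial\xi-\delta\theta$, and $M(r,\gamma)$ changes by $I_\gamma\xi-\theta(r)$.
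\end{proof}

\begin{definition}
The \emph{Kassel-Loday class} of $\Gamma$ is $\KL_P(\Gamma):=[z(\omega,\rho)]\in H^3_P(F,\fa)$.
\end{definition}

Projection to the first component sends $\KL_P(\Gamma)$ to $\KL(\fG)$, and $\cw_P$ to $\cw$.

\subsection{Invariance under weak equivalences}

By a weak equivalence we mean a zigzag of strict intertwiners that induce isomorphisms on the Lie groups $F$ and $A$. We use these isomorphisms as identifications.

\begin{proposition}\label{prop-invariance}
The class $\KL_P(\Gamma)$ does not depend on the splitting and is invariant under weak equivalences. The same holds, up to isomorphism, for the extension $\widehat F$ with its smooth structure and for the groupoid $\ADJ^u(\Gamma)$.
\end{proposition}

\begin{proof}
The splitting enters only through the retraction $j$, and every retraction $\fh\to\fa$ comes from a splitting. Another retraction has the form $j+\psi t$ with $\psi\in\Lin(\fg,\fa)$. Then $[g,k]\mapsto[g,k+\partial\psi(g)]$ is an isomorphism of the two extensions, and $\omega':=\omega-\delta\psi$ is admissible for the new retraction. The isomorphism is compatible with the two maps $e$, and by \eqref{homotopy} it sends $\pt_\omega$ to $\pt_{\omega'}$. Hence it preserves $z$.

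Now let $\varphi:G'\to G$ and $f:H'\to H$ form a strict intertwiner $\Gamma'\to\Gamma$ as above. On $\Gamma'$ we use the retraction $jf$ and the admissible form $\varphi^*\omega$. Since $c(f(h))\varphi=fc'(h)$, the assignment $[\varphi(g),k]\mapsto[g,k\circ\varphi]$ is a well-defined isomorphism of extensions $\widehat F\to\widehat F'$. It is compatible with $e$ and with parallel transport, so it preserves $z$.

Both isomorphisms send smooth local sections to smooth local sections, and so they preserve the smooth structures. By Lemma~\ref{lem-ell}, $\ADJ^u(\Gamma)$ is the groupoid of smooth homomorphic sections of $\widehat F$, with $V$ acting by conjugation. It is therefore preserved as well.
\end{proof}

\section{Classification of adapted adjustments}

We first prove the Chern-Weil criterion. Then we specialize to connected $F$ and compare it with the infinitesimal criterion.

\subsection{The Chern-Weil criterion}

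Let $k$ be an adapted adjustment, and let $\eta=k_*$ be its differential at $1$. It is admissible by \eqref{reduced}. Expanding $k(gg')=k(gg'g^{-1}\cdot g)$ gives $g'^*k(g)+k(g')=g^*k(gg'g^{-1})+k(g)$. Differentiating at $g'=1$, we get
\begin{equation}\label{equivariance}
g^*\eta-\eta+\delta k(g)=0.
\end{equation}
Differentiating once more shows $\eta\in T(\fg,\fa)$. Write $\eta=\omega-p^*B$. Following \cite{LW}, we call $B$ the \emph{adjusted Kassel-Loday class} of $k$. Let $\sigma$ be the section of Lemma~\ref{lem-ell}, and put $\rho(w):=\sigma(\bar w)$.

\begin{theorem}\label{thm-classification}
The assignment $k\mapsto(B,\omega,\rho)$ is a bijection from the adapted adjustments onto the set of triples with $B\in\Sym^2(\ff,\fa)^F$ and
\begin{equation}\label{master}
z(\omega,\rho)=\cw_P(B).
\end{equation}
Adapted adjustments with class $B$ exist if and only if $[\cw_P(B)]=\KL_P(\Gamma)$. In that case their isomorphism classes form an affine space over $H^2_P(F,\fa)$, and their automorphism groups are $H^1_P(F,\fa)$.
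\end{theorem}

\begin{proof}
Let $(\omega,\rho)$ be any pair, let $B$ be any symmetric form, and put $\eta:=\omega-p^*B$. Consider the conditions
\begin{enumerate}
\item[(i)] $\eta\in T(\fg,\fa)$;
\item[(ii)] $g^*\eta-\eta+\delta k=0$ for all $[g,k]\in\rho(\Phi)$;
\item[(iii)] $\pt_\eta(\gamma)=\rho(r)$ for all $(r,\gamma)\in\Rel$.
\end{enumerate}
By \eqref{Tsplit}, (i) means that $B$ is $\ad$-invariant, equivalently $F_0$-invariant, and that $C=\cw(B)$. The symmetric and skew-symmetric parts of (ii) say that $B$ is $\Phi$-invariant and that $E=0$. Since $\pt_\eta(\gamma)=\rho(r)\,(M(r,\gamma)-I_\gamma B)$, condition (iii) says $M(r,\gamma)=I_\gamma B$. As $F_0$ and the image of $\Phi$ generate $F$, the three conditions together are equivalent to $F$-invariance of $B$ and \eqref{master}.

The triple of an adapted adjustment $k$ satisfies (i), and it satisfies (ii) by \eqref{equivariance}. Along a path $\tilde\gamma$ in $G$ we have $\frac{d}{d\tau}k(\tilde\gamma)=\tilde\gamma^*\iota_Z\eta$. Hence $\sigma(\gamma(1))=\pt_\eta(\gamma)$ for every path $\gamma$ in $F$. This proves (iii). It also shows that the triple determines $\sigma$ on $F_0$ and on the image of $\Phi$, which gives injectivity.

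Conversely, assume (i)--(iii). By (i) and Lemma~\ref{lem-pt}, $\pt_\eta:\widetilde F\to\widehat F$ is a homomorphism. Let $\rho(w)=[g,k]$, and let $\tilde\gamma$ lift a path $\gamma$. Using the lift $g\tilde\gamma g^{-1}$ of $\bar w\gamma\bar w^{-1}$, we get
\begin{align*}
\pt_\eta(\bar w\gamma\bar w^{-1})\,\rho(w)&=[g\tilde\gamma(1),\;I_{\tilde\gamma}(g^*\eta)+k],\\
\rho(w)\,\pt_\eta(\gamma)&=[g\tilde\gamma(1),\;\tilde\gamma(1)^*k+I_{\tilde\gamma}\eta].
\end{align*}
By \eqref{homotopy}, the second entries differ by $I_{\tilde\gamma}(g^*\eta-\eta+\delta k)$, which is zero by (ii). So $\pt_\eta$ and $\rho$ combine to a homomorphism $\widetilde F\rtimes\Phi\to\widehat F$. By (iii) it descends to a homomorphic section $\sigma:F\to\widehat F$. The corresponding crossed homomorphism $k$ on $G$ satisfies $k(\tilde\gamma(1))=I_{\tilde\gamma}\eta$. By Lemma~\ref{lem-pt} it is smooth on $G_0$, with differential $\eta$. It is smooth on the other components because $k(g_0g)=g^*k(g_0)+k(g)$. This proves surjectivity.

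For fixed $B$, Lemma~\ref{lem-z} shows that \eqref{master} is solvable if and only if $[\cw_P(B)]=\KL_P(\Gamma)$, and that the solutions then form an affine space over the 2-cocycles. Replacing $k$ by $k+\partial(p^*\phi)$ preserves $B$ and translates $(\omega,\rho)$ by $(-\delta\phi,\partial\phi)=-d\phi$. This gives the statements about $H^2_P$ and $H^1_P$.
\end{proof}

\subsection{Periods of infinitesimal adjustments}

Let $F$ be connected, so that $\Gamma$ is central. For an adapted infinitesimal adjustment $\eta$, let $\per_\eta$ be the restriction of $\pt_\eta$ to $\pi_1(F)\subset\widetilde F$. Since $\pi_1(F)$ is central, it takes values in $V^F=H^1(\ff,\fa)$. If a loop $\gamma$ lifts to a path $\tilde\gamma$ ending at $t(h)$, then
\begin{equation}\label{period}
p^*\per_\eta(\gamma)=I_{\tilde\gamma}\eta-jc(h).
\end{equation}
For the product crossed module, the periods define a linear map
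\[
\flux:T(\ff,\fa)\to\Hom\big(\pi_1(F),H^1(\ff,\fa)\big),\qquad\flux(\beta)(\gamma):=I_\gamma\beta.
\]
On 2-cocycles this is, up to conventions, the flux of \cite{Ne}.

\begin{theorem}\label{thm-periods}
If $F$ is connected, differentiation is a bijection from the adapted adjustments onto the adapted infinitesimal adjustments with vanishing periods. Given any adapted infinitesimal adjustment $\eta$, an adapted adjustment exists if and only if $\per_\eta\in\mathrm{im}(\flux)$.
\end{theorem}

\begin{proof}
Use the presentation with $\Phi=1$ and all loops as relations. In the proof of Theorem~\ref{thm-classification}, condition (ii) is then automatic by \eqref{inner}, and (iii) says $\per_\eta=0$. For the second claim, note that the adapted infinitesimal adjustments are the forms $\eta+p^*\beta$ with $\beta\in T(\ff,\fa)$, and that $\per_{\eta+p^*\beta}=\per_\eta+\flux(\beta)$.
\end{proof}

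In particular, all adapted infinitesimal adjustments integrate uniquely if $[\ff,\ff]$ is dense in $\ff$ or $\pi_1(F)$ is a torsion group. Nothing is required of $G$ or $H$.

\subsection{The range of the infinitesimal criterion}

Let $F$ be connected and finite-dimensional, and put $\T:=\R/\Z$. To a homomorphism $\nu:\pi_1(F)\to\Z$ and a smooth character $\chi:F\to\T$ we associate
\[
\Gamma_{\nu,\chi}:=\big(\T\times\pi_1(F)\to\widetilde F\big),\qquad t(a,m):=m,\qquad\alpha_g(a,m):=\big(a+\nu(m)\chi(p(g)),\,m\big).
\]
This is a central crossed module over $F$, because $\pi_1(F)=\ker(p)$ is central in $\widetilde F$. On Lie algebras, both $t$ and the action vanish. So $\KL(\fG)=0$, and $\eta=0$ is an adapted infinitesimal adjustment. Since $c(a,m)=-\nu(m)\chi_*$, formula \eqref{period} gives
\begin{equation}\label{period-example}
\per_0(m)=\nu(m)\chi_*.
\end{equation}

\begin{theorem}\label{thm-range}
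Let $F$ be connected and finite-dimensional, with $[F,F]$ closed. The following are equivalent:
\begin{enumerate}
\item[(i)] Every central crossed module over $F$ satisfying \eqref{criterion} has an adapted adjustment.
\item[(ii)] Every $\Gamma_{\nu,\chi}$ has an adapted adjustment.
\item[(iii)] The map $\flux:T(\ff,\R)\to\Hom(\pi_1(F),H^1(\ff,\R))$ is surjective.
\end{enumerate}
They hold if $\ff$ is perfect or $\pi_1([F,F])$ is finite. For reductive $\ff$, they hold in no other case.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Theorem~\ref{thm-periods} and \eqref{period-example}, every $\nu\otimes\chi_*$ is a flux. The connected abelian Lie group $F_{\mathrm{ab}}:=F/[F,F]$ has Lie algebra $\ff/[\ff,\ff]$, so the differentials $\chi_*$ span $H^1(\ff,\R)$. Since $\pi_1(F)$ is finitely generated, the homomorphisms $\nu$ span $\Hom(\pi_1(F),\R)$. This proves (iii).

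Assume (iii). Tensoring with $\fa$ shows that the flux is surjective for all coefficients $\fa$. If \eqref{criterion} holds, an adapted infinitesimal adjustment exists by \cite[Thm.~1.2]{LW}, and Theorem~\ref{thm-periods} gives (i).

If $\ff$ is perfect, the target in (iii) is zero. In general we have an exact sequence
\[
0\to\pi_1([F,F])\to\pi_1(F)\to\pi_1(F_{\mathrm{ab}})\to0.
\]
If the first group is finite, every homomorphism $\pi_1(F)\to H^1(\ff,\R)$ factors through $\pi_1(F_{\mathrm{ab}})$, which is a discrete subgroup of $\ff/[\ff,\ff]$. It thus extends to a bilinear form on $\ff/[\ff,\ff]$. The pullback of this form lies in $T(\ff,\R)$ and has the given flux.

Finally, let $\ff$ be reductive and not perfect, and let $\gamma$ be a loop of infinite order in $[F,F]$. Any $\beta\in T(\ff,\R)$ is a 1-cocycle with values in $\ff^*$. By Whitehead's first lemma there is $\phi\in\ff^*$ with $\iota_X\beta=\iota_X\delta\phi$ for all $X\in[\ff,\ff]$. Hence $I_\gamma\beta=0$ by \eqref{homotopy}. As $\gamma$ has infinite order in $\pi_1(F)$ and $H^1(\ff,\R)\neq0$, (iii) fails.
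\end{proof}

\section{Existence of general adjustments}\label{sec-general}

By Lemma~\ref{lem-reduced}, a general adjustment may use all of $\fh$ as its module of coefficients. This space can be enlarged without changing the weak equivalence class: for a locally convex space $U$, the projection from $\Gamma\times(U\stackrel{\id}{\to}U)$ to $\Gamma$ is a weak equivalence. In this section $F$ is finite-dimensional.

\subsection{Stabilization}

Local centrality says that $F_0$ acts trivially on $A$, so it is invariant under weak equivalences. The first part of Theorem~\ref{main-3} therefore follows from the next result. Its proof is the coinduction argument of group cohomology \cite{HM}.

\begin{theorem}
For every locally central $\Gamma$ over $F$ there is a locally convex space $U$ such that $\Gamma\times(U\to U)$ has a general adjustment.
\end{theorem}

\begin{proof}
Let $D:=C^\infty(F,\fa)$, with $(R_f\varphi)(x):=\alpha_f\varphi(f^{-1}x)$. This is an $F$-module by the exponential law for the finite-dimensional manifold $F$. It contains $\fa$ as the constant functions, with complement $U:=\{\varphi\mid\varphi(1)=0\}$.

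The fibres of $\widehat F\to F$ are affine spaces over $V$. So a partition of unity on $F$ yields a smooth section $\sigma$, which need not be a homomorphism. Define $k(g)(x)\in\Lin(\fg,\fa)$ by
\[
[g,k(g)(x)]=\sigma(p(g)x)\,\sigma(x)^{-1}.
\]
This is a smooth map $k:G\to\Lin(\fg,D)$, and it satisfies \eqref{reduced} by the definition of $\widehat F$. Moreover,
\[
k(g_1g_2)(x)=g_2^*\big(k(g_1)(p(g_2)x)\big)+k(g_2)(x),
\]
which says that $k$ is a crossed homomorphism. Thus $k$ is a reduced adjustment with values in $D$, and so is its pullback to $\Gamma\times(U\to U)$. Now identify $\fh\oplus U$ with $D\oplus u\fg$, let $F$ act trivially on $u\fg$, and apply Lemma~\ref{lem-reduced}.
\end{proof}

\subsection{The defect}

Let $A$ be finite-dimensional as well.

\begin{definition}
The \emph{defect} $\df(\Gamma)$ is the minimum of $\dim(D/\fa)$ over all finite-dimensional $F$-modules $D\supset\fa$ for which $\Gamma$ has a reduced adjustment with values in $D$. It is $\infty$ if there is no such module.
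\end{definition}

By Lemma~\ref{lem-ell}, the defect depends only on $\widehat F$, so it is a weak equivalence invariant by Proposition~\ref{prop-invariance}. By Theorem~\ref{thm-classification}, it vanishes if and only if $\KL_P(\Gamma)\in\mathrm{im}(\cw_P)$.

\begin{theorem}\label{thm-defect}
A finite-dimensional locally central $\Gamma$ has a general adjustment if and only if $\df(\Gamma)\leq\dim t(H)$. It is weakly equivalent to a finite-dimensional crossed module with a general adjustment if and only if $\df(\Gamma)<\infty$.
\end{theorem}

\begin{proof}
We have $\dim(\fh/\fa)=\dim t(H)$, so the inequality is necessary by Lemma~\ref{lem-reduced}. If it holds, add trivial summands to a module $D$ realizing the defect until $\dim D=\dim\fh$. Transport the action to $\fh$ along a linear isomorphism that is the identity on $\fa$, and apply Lemma~\ref{lem-reduced} again. The second claim follows from the invariance of the defect and from the first claim for $\Gamma\times(\R^n\to\R^n)$.
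\end{proof}

It remains to decide when the defect is finite. Let $K\subset F_0$ be a maximal compact subgroup. It is connected, and its inclusion is a homotopy equivalence. By Mostow \cite{Mo}, $\ff$ has a $K$-invariant Levi subalgebra $\fs$. Let $L\supset K$ be the connected subgroup with Lie algebra $\fl:=\fk+\fs$, with its Lie group topology. Every finite-dimensional $L$-module is semisimple: choose an $\fs$-equivariant projection onto a given submodule and average it over $K$.

We use the following theorem of Iwasawa and Hochschild \cite{Iw,Ho}. If $\mathfrak b$ is a finite-dimensional real Lie algebra and $V$ is a finite-dimensional $\mathfrak b$-module, then each class in $H^2(\mathfrak b,V)$ becomes zero in $H^2(\mathfrak b,W_0)$ for some finite-dimensional module $W_0\supset V$. Such a module need not integrate to a given group. We repair this with a device from Zassenhaus' proof of Ado's theorem.

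\begin{theorem}\label{thm-levi}
Let $\pi_0(F)$ be finite. Then $\df(\Gamma)<\infty$ if and only if the inclusion $L\to F$ lifts to a smooth homomorphism $L\to\widehat F$. This is the case if $F_0$ is solvable or simply connected.
\end{theorem}

\begin{proof}
\emph{Reduction to connected $F$.} Let $D\supset\fa$ be a finite-dimensional $F_0$-module. Induce both modules to $F$, and form the pushout of $\mathrm{Ind}\,\fa\hookrightarrow\mathrm{Ind}\,D$ along the canonical map $\mathrm{Ind}\,\fa\to\fa$. This is a finite-dimensional $F$-module containing $\fa$, and it receives an $F_0$-map from $D$ that is the identity on $\fa$. By part 3 of Lemma~\ref{lem-ell}, $\df(\Gamma)$ is therefore finite if and only if $\df(\Gamma^\circ)$ is. So we may assume that $F$ is connected.

\emph{Necessity.} Let $\ell:\widehat F\to\Lin(\ff,D)$ be as in Lemma~\ref{lem-ell}, with $D$ finite-dimensional. Compose it with an $L$-equivariant projection onto $V$. We obtain a smooth crossed homomorphism $L\times_F\widehat F\to V$ that is the identity on $V$. Its zero set is a subgroup meeting each fibre over $L$ exactly once, and this is the required lift.

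\emph{Sufficiency.} We use the lift to regard $K$ as a subgroup of $\widehat F$, and $\fl$ as a subalgebra of its Lie algebra $\hat\ff$. Let $\fr$ be the radical of $\hat\ff$ and $\fm$ its largest nilpotent ideal. Then $V+[\hat\ff,\fr]\subset\fm$ and $\hat\ff=\fr+\fl$. The ideal $\fc:=\fl\cap\fm$ of $\fl$ acts by nilpotent operators on the semisimple $\fl$-module $\hat\ff$. By Engel's theorem it acts trivially, so $\fc$ is central in $\hat\ff$. Also $\fc\cap V=0$. Choose a subspace $\fm\subset\fn\subset\fr$ such that $\fn/\fm$ is complementary to the image of $\fl$ in $\hat\ff/\fm$. Then $\fn$ is an ideal, and
\[
\hat\ff=\fn+\fl,\qquad\fn\cap\fl=\fc,\qquad V\subset\fn.
\]

Apply the Iwasawa-Hochschild theorem to the extension $\hat\ff/\fc$ of $\mathfrak b:=\hat\ff/(\fc+V)$ by $V$. It gives a finite-dimensional $\mathfrak b$-module $W_0\supset V$ and a 1-cocycle $\ell_0:\hat\ff/\fc\to W_0$ that is the inclusion on $V$. Then
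\[
\pi(X)(w,\tau):=(X\cdot w+\tau\ell_0(X),\,0)
\]
is a representation of $\hat\ff$ on $W_0\oplus\R$. It vanishes on $\fc$ and is injective on $V$.

Let $W\subset\mathrm{End}(W_0\oplus\R)$ be the span of all non-empty products of elements of $\pi(\fn)$, and let $\mathbf 1$ be the identity operator. For $X\in\fn$ and $Z\in\fl$ put
\[
(X+Z)\bullet Q:=\pi(X+Z)\,Q-Q\,\pi(Z).
\]
Since $X+Z\mapsto\pi(Z)$ is a well-defined Lie algebra homomorphism, this is a representation of $\hat\ff$. It maps $W\oplus\R\mathbf 1$ into $W$. For $v\in V$ we have $v\bullet\mathbf 1=\pi(v)$. Moreover $v\bullet W=0$, because the operators in $W$ take values in $W_0$.

The subalgebra $\fk$ acts by commutators. As a $\fk$-module, $W\oplus\R\mathbf 1$ is thus a quotient of a finite sum of tensor powers of $\fn$, and so it integrates to $K$. Since $\pi_1(K)\to\pi_1(\widehat F)$ is an isomorphism, the whole representation integrates to $\widehat F$. Now $W$ is an $F$-module, and
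\[
\ell_W(x):=\mathbf 1-x^{-1}\bullet\mathbf 1
\]
is a smooth crossed homomorphism $\widehat F\to W$. Its restriction to $V$ is $\pi|_V$, which is therefore an equivariant embedding $V\subset W$.

Let $D$ be the pushout of $V\otimes\ff\hookrightarrow W\otimes\ff$ along the evaluation $V\otimes\ff\to\fa$. It is a finite-dimensional $F$-module containing $\fa$. The equivariant map $W\to\Lin(\ff,D)$, $w\mapsto(X\mapsto w\otimes X)$, extends the inclusion of $V$. Composing it with $\ell_W$ and using Lemma~\ref{lem-ell}, we get $\df(\Gamma)<\infty$.

\emph{The two special cases.} If $F$ is solvable, then $L=K$, and an extension of a compact group by a vector space splits by averaging. If $F$ is simply connected, then so is $K$. Then $\fk$ and hence $\fl$ are semisimple. Also $L$ is simply connected, as $K$ is maximal compact in $L$. The lift exists by Whitehead's second lemma.
\end{proof}

\section{Examples}\label{sec-examples}

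\subsection{Categorical tori}

Let $J$ be an integral bilinear form on $\R^n$. The categorical torus \cite{Ga} is the crossed module $\T\times\Z^n\to\R^n$ with $\alpha_x(a,m)=(a+J(x,m),m)$. Present $F=\T^n$ by $\Phi=1$ and the loops $\tau\mapsto\tau e_i$. With $\omega=0$ we get
\[
z=\big(0,0,J(\cdot,e_i)\big),\qquad d\xi=\big(0,0,\xi(e_i,\cdot)\big),\qquad\cw_P(B)=\big(0,0,B(e_i,\cdot)\big).
\]
So \eqref{master} reads $J^{tr}+\xi=B$. It has exactly one solution, with $B=\frac12(J+J^{tr})$. This agrees with the direct computation in \cite[\S7.3]{LW}.

\subsection{A crossed module of infinite defect}

Let $F=\mathrm{GL}_2^+(\R)$, let $\nu:\pi_1(F)\to\Z$ be an isomorphism, and let $\chi$ be $\log\det$ modulo $\Z$. The crossed module $\Gamma_{\nu,\chi}$ has $\KL(\fG)=0$, and $L=\mathrm{SL}_2(\R)$. Suppose that $\widehat F$ splits over $L$. On the universal cover of $L$, the splitting and $\pt_0$ differ by a smooth crossed homomorphism to $V$. By Whitehead's first lemma it has the form $\partial v$, so it vanishes on $\pi_1(L)=\pi_1(F)$. This contradicts \eqref{period-example}.

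By Theorem~\ref{thm-levi}, the defect is infinite. Thus no crossed module weakly equivalent to $\Gamma_{\nu,\chi}$ has an adapted adjustment, no finite-dimensional one has a general adjustment, and some infinite-dimensional one has a general adjustment.

\subsection{Heisenberg crossed modules}

Let $G$ be the simply connected group whose Lie algebra has a basis $X,Y,Z,T$ in which $[X,Y]=T$ and $Z,T$ are central. Let $p=(x,y,z):G\to\R^3$ be the quotient by $\exp(\R T)$. We define a central crossed module $\Gamma$ over $\R^3$ by
\[
H:=\R^2,\qquad t(a,\tau):=\exp(\tau T),\qquad\alpha_g(a,\tau):=(a+z(g)\tau,\tau),
\]
and take $j(a,\tau)=a$. Restricting $\Gamma$ to closed subgroups $F\subset\R^3$ shows that each of the three components of $\KL_P$ can be the only obstruction.
\begin{itemize}
\item Over $\R^3$, take $P$ empty and $\omega=Z^*\wedge T^*$. Then $C=X^*\wedge Y^*\wedge Z^*$.
\item Over $\R^2\times\Z$, take one generator and no relations. We may choose $\omega=0$ and lift the generator to $[\exp Z,T^*]$. Then $C=0$, and $E$ sends the generator to $X^*\wedge Y^*$.
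\item Over $\Z^2\times\R$, take two generators, and their commutator with the constant path as the only relation. Here $C$ and $E$ vanish because $\dim\ff=1$. The lifts $[\exp X,0]$ and $[\exp Y,0]$ have commutator $[\exp T,0]=[1,Z^*]$, so $M=-Z^*$.
\end{itemize}
In all three cases $\cw_P$ and $d:C^2_P\to C^3_P$ vanish, so there is no adapted adjustment. In the last two cases $\KL(\fG)=0$.

We now compute the defect over $F=\R^3$. The linear section of $\hat\ff\to\ff$ induced by $X'\mapsto(X',\iota_{X'}\omega)$ has the 2-cocycle $(X',X'')\mapsto C(X',X'',\cdot)$. Its three components span $H^2(\ff,\R)$. Since $\widehat F$ is simply connected, Lemma~\ref{lem-ell} shows that a finite-dimensional module $D\supset\R$ carries a reduced adjustment if and only if $H^2(\ff,\R)\to H^2(\ff,D)$ is zero. Equivalently, the connecting map $H^1(\ff,D/\R)\to H^2(\ff,\R)$ has to be surjective.

Suppose $\dim(D/\R)=1$. If $\ff$ acts on $D/\R$ by a non-zero character, then $H^1(\ff,D/\R)=0$. Otherwise the connecting map is the wedge product with a fixed 1-form. In neither case is it surjective. On the other hand, let $D$ be the span of the functions $1,x,y$ under translation. Then $x\,dy$, $x\,dz$ and $y\,dz$ are primitives for a basis of $H^2(\ff,\R)$. Hence $\df(\Gamma)=2$, while $\dim t(H)=1$. By Theorem~\ref{thm-defect}, $\Gamma$ has no general adjustment, but the weakly equivalent crossed module $\Gamma\times(\R\to\R)$ has one.

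\subsection{Finite-dimensional crossed modules with non-trivial Kassel-Loday class}

In \cite[Rem.~6.5]{LW} it is asked whether a finite-dimensional crossed module with $\KL(\fG)\neq0$ can have an adjustment. A positive answer follows from two published results. Cornulier \cite{Co} found a 9-dimensional solvable real Lie algebra $\ff$ with an invariant symmetric form $B$ such that $[\cw(B)]\neq0$. By Hochschild \cite[Thm.~5]{Ho}, a class in $H^3(\ff,\R)$ that vanishes on all semisimple subalgebras is the class of a finite-dimensional crossed module. Let $\fG$ realize $[\cw(B)]$, and integrate it to simply connected groups $G$ and $H$. The connected normal subgroup $t(H)$ is then closed and simply connected. So $A$ is connected, $\Gamma$ is central, and $F$ is simply connected. Therefore $\Gamma$ has an adapted adjustment with class $B$.

\end{document}
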